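\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Po}{\mathrm{Po}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Analysis of Consistent Hashing\\ with Bounded Loads and Virtual Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic load balancing, $n$ balls are kept in $m$ bins of capacity $C=(1+\eps)n/m$ while both balls and bins come and go. Each update should move few balls, and each ball should be easy to find.

Aamand, Knudsen, and Thorup (STOC 2021) analyzed consistent hashing with bounded loads and $\Theta(1/\eps^2)$ virtual bins per bin. They proved that, in expectation, a ball update moves $O(1/f)$ balls, a bin update moves $O(C/f)$ balls, and a search visits $O(1+\log(1/\eps)/C)$ bins. Here $f$ is the order of the fraction of bins left non-full when each ball picks a random non-full bin.

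We give a short, self-contained proof of their theorem. Both of its main steps come from cutting a small interval out of a hash cycle. The proof also gives more: a ball update visits $O(1/f)$ bins, but it moves only $O(1+\log(1/f))$ balls.
\end{abstract}

\section{Introduction}
A distributed service has to assign its clients (\emph{balls}) to its servers (\emph{bins}) without overloading any server. Clients and servers may join and leave in any order. Reassigning a client is expensive, so an update should disturb few of them, and the server of a client should be computable from its identifier by hashing.

Suppose that there are $n$ balls and $m$ bins, each with a hard integer capacity $C=(1+\eps)n/m$, where $0<\eps<1$. As a benchmark, let every ball try random bins until it finds one with room. Aamand, Knudsen, and Thorup~\cite{AKT21} showed that this leaves a fraction $\Theta(f)$ of the bins non-full, where
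\begin{equation}\label{eq:f}
f=\begin{cases}
\eps C & \text{if } C\le \log(1/\eps),\\
\eps\sqrt{C\log\bigl(1/(\eps\sqrt C)\bigr)} & \text{if } \log(1/\eps)<C<1/(2\eps^2),\\
1 & \text{if } C\ge 1/(2\eps^2).
\end{cases}
\end{equation}
Logarithms are natural, and $f\le 1$ in all cases. One more ball therefore has to try about $1/f$ bins. The main theorem of~\cite{AKT21} is that a fully dynamic hashing scheme matches this benchmark. The purpose of this paper is to prove that theorem in a few pages.

\subsection{Background: Consistent Hashing with Bounded Loads}
In consistent hashing~\cite{KLL97}, balls and bins hash to a cycle, and a ball goes to the next bin clockwise. To even out the loads, each bin may be represented by several points, its \emph{virtual bins}. Mirrokni, Thorup, and Zadimoghaddam~\cite{MTZ18} enforced hard capacities by forwarding balls past full bins, as in linear probing. With one point per bin, they bounded the expected number of moves by $O(1/\eps^2)$ per ball update and $O(C/\eps^2)$ per bin update. The scheme of~\cite{AKT21} uses forwarding and virtual bins together.

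\subsection{The Scheme: Virtual Bins on Many Cycles}\label{sec:scheme}
There are $k$ cycles of unit length, called \emph{levels}. Each bin hashes to one point on every level, and each ball hashes to one point on one level. All these choices are independent and uniform. The balls have priorities: lower levels come first, and any order may be used within a level. To define the placement, we take the balls in priority order and send each one clockwise along its level to the first bin that is not full. The capacity of a bin is shared between all levels. The placement depends only on the current balls and bins, so the scheme is history independent~\cite{BG07}.

A \emph{search} for a ball goes clockwise from its hash location and stops at the first bin that is not filled with balls of higher priority, as in ordered hash tables~\cite{AK74}. An \emph{insertion} does the same and leaves the ball there. If that bin overflows, its ball of lowest priority is carried onwards in the same way, from the position of the bin on that ball's level. A \emph{deletion} undoes the corresponding insertion.

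\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $0<\eps<1$, and distribute $n$ balls into $m$ bins of capacity $C=(1+\eps)n/m$ using $k$ levels, where $128/\eps^2\le k=n^{o(1)}$. Then, in expectation,
\begin{enumerate}
\item[(i)] inserting or deleting a ball visits $O(1/f)$ bins and moves $O(1+\log(1/f))$ balls;
\item[(ii)] inserting or deleting a bin moves $O\bigl(C(1+\log(1/f))\bigr)$ balls;
\item[(iii)] searching for a ball visits $O(1+\log(1/\eps)/C)$ bins.
\end{enumerate}
\end{theorem}

As in~\cite{MTZ18} and~\cite[Section~1.7]{AKT21}, the spare capacity is required on both sides of an update, so $n$, $m$, and $\eps$ describe the fuller of the two states.\footnote{Using the other state only changes constants, except when a bin is deleted and $m<4/\eps$. In that case the remaining bins may not even have room for all the balls.}

Theorem~3 of~\cite{AKT21} takes $k=c/\eps^2$ for a large constant $c$ and assumes $1/\eps=n^{o(1)}$. It asserts (iii) and bounds the moves by $O(1/f)$ and $O(C/f)$. Since $1+\log(1/f)\le 1/f$, it is contained in Theorem~\ref{thm:main}. These bounds on the moves are described as tight in~\cite{AKT21}, but (i) and (ii) improve them whenever $f=o(1)$. The reason is that most visited bins were filled at earlier levels and give up no ball. We work in the model in which the theorem is proved in~\cite{AKT21}. We do not treat the variants sketched there, with a single linear order, tabulation hashing, or self-adjusting capacities.

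\subsection{The Proof and Its Relation to Earlier Work}
One has to show that $\Omega(fm)$ bins stay non-full, and that an insertion finds one of them quickly. The only earlier proof we know of is that of~\cite{AKT21}. For the first step, it compares the scheme, level by level, with an idealized system of independent geometric variables. It then estimates the point probabilities of their sum using log-concavity, exponential tilting, the Berry--Esseen theorem, and a local limit theorem from~\cite{AAKT21}. For the second step, it divides an insertion into epochs and conditions on a description of how each visited bin was filled.

We replace both steps by one operation. Read a cycle backwards from a bin until the balls first outnumber the free slots by a prescribed amount. The interval just read, a \emph{block}, behaves in the same way wherever it is placed.
\begin{itemize}
\item \emph{Moving a block} transfers one ball between two bins and changes no other load. This gives an exact identity, which bounds the number of non-full bins in terms of the mean load of a single uncapacitated bin. Jensen's inequality then bounds that mean.
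\item \emph{Deleting a block} removes the conditioning in an insertion. When a full bin pushes out a ball, we delete the block that filled the bin, and the ball starts afresh from a uniformly random point.
\end{itemize}

Several ingredients are borrowed. Following a single extra ball through two runs is standard for history-independent hashing~\cite{AK74,BG07}; see~\cite{BKSS26} for a recent use in load balancing. The overflow recursion is Lindley's~\cite{Lin52}, and is used for linear probing with buckets in~\cite{JV16}. Our identity is in the spirit of Stein's exchangeable pairs~\cite{Ste86}. From~\cite{MTZ18} we take the view of a missing bin as a bin of capacity zero. From~\cite{AKT21} we take the comparison with uncapacitated bins and the Poisson distribution, the bins that are far from full, and the Chernoff argument for run lengths.

\subsection{Roadmap}
Section~\ref{sec:lemmas} contains two deterministic lemmas, and Section~\ref{sec:nonfull} counts the non-full bins. Insertions of balls are analyzed in Section~\ref{sec:insertion}, the other updates in Section~\ref{sec:updates}, and searches in Section~\ref{sec:search}.

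Besides Chernoff bounds, the only concentration result we quote is McDiarmid's inequality~\cite{McD89}: if $Z$ is a function of independent variables, the $i$th of which can change $Z$ by at most $d_i$, then $\Pr[|Z-\E Z|\ge z]\le 2\exp(-2z^2/\sum_i d_i^2)$.

Throughout, $n$ is large, and \emph{with high probability} means with probability $1-n^{-\omega(1)}$. Note that $m\le 2n$ and $C\le 2n/m$. In particular, all costs are $n^{O(1)}$, so we may ignore events of probability $n^{-\omega(1)}$. We write $n_j$ for the number of balls on level $j$. With high probability,
\begin{equation}\label{eq:nj}
n/(2k)\le n_j\le 2n/k\qquad\text{for all } j,
\end{equation}
and this remains true if one ball is removed.

\section{Two Helpful Lemmas}\label{sec:lemmas}
In this section the hash values are fixed. We allow \emph{systems} in which the capacities differ, as long as their sum exceeds the number of balls. The \emph{given system} is that of Theorem~\ref{thm:main}. The number of \emph{free slots} of a bin is its capacity minus its load. A \emph{sink} is a bin whose capacity exceeds the number of balls, so that it never gets full.

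\subsection{Following a Single Difference}
Take a \emph{light} system and make it \emph{heavy} by adding one ball or by lowering one capacity by one. We follow the difference with a \emph{token}, which moves through the light system. For an added ball, the token starts at the hash location of the ball. For a lowered capacity, it starts in the bin concerned, before level~$1$.

The token \emph{walks} at level $j$ if it starts on that level, or if the bin holding it gets full during that level. A walk goes clockwise, visits the bins it meets, and ends in the first bin that is non-full after level $j$. A visit is \emph{costly} if the bin was non-full before level $j$.

\begin{lemma}\label{lem:token}
Once the token has started, the two systems have the same numbers of free slots after each level, except that the heavy one has one fewer in the bin holding the token. The number of balls placed differently is at most the number of costly visits. The insertion of a ball visits the same bins as its token.
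\end{lemma}
\begin{proof}
Build the two systems side by side, one ball at a time. From the start, or as soon as the added ball is placed, they differ by one free slot in one bin $u$. The next ball is placed identically in both, unless it takes the last slot of $u$ in the light system. In that case it continues in the heavy system from $u$ to the next non-full bin, and the difference hops to that bin.

Within a level, these hops pass clockwise over full bins until they reach a bin that stays non-full, so together they form the walk. Each hop moves one ball and ends with a new costly visit. The ball moved out of $u$ is the one of lowest priority in $u$, so the hops are also the steps of the insertion procedure.
\end{proof}

In particular, we have \emph{monotonicity}: adding a ball or lowering a capacity by one creates no free slot in any bin, and it reduces the number of non-full bins by at most one.

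\subsection{Flows and Blocks}
Fix a level, and let $r_b$ be the number of free slots of bin $b$ before it. The \emph{items} on the level are its balls, each of weight $1$, and the bins, where $b$ has weight $-r_b$. The weight of an interval is the total weight of its items.

The \emph{flow} at a point is the number of balls passing it. A bin $b$ with incoming flow $y$ receives $\min\{y,r_b\}$ balls, so an item of weight $w$ changes the flow from $y$ to $\max\{0,y+w\}$. Some bin stays non-full, and the flow leaving it is zero. The recursion and the existence of a zero determine the flow: at any point it is the largest weight of a possibly empty interval ending there. This maximum is attained by going back to the nearest zero. Hence the loads depend only on the cyclic order of the items, and not on the priorities within the level.

\begin{lemma}\label{lem:block}
Let $s\ge0$ be an integer, and suppose that the flow at a point is at least $s$. Then there is a shortest interval of weight $s$ ending at that point, which we call the \emph{$s$-block}. Wherever this sequence of items is placed on the cycle, all its bins end up full, and the flow leaving it is the flow entering it plus $s$.
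\end{lemma}
\begin{proof}
The $0$-block is empty, so let $s\ge1$. Reading backwards, the total weight increases by at most one per item. It therefore equals $s$ when it first reaches $s$. All proper suffixes of the block have weight below $s$, so all its non-empty prefixes have positive weight. Whatever flow enters the block, the flow thus stays positive inside it, and both claims follow.
\end{proof}

\section{Non-Full Bins: Small and Large Capacities}\label{sec:nonfull}
In this section we show that many bins of the given system end up non-full. Let $\gamma\le e^{-2}$ be a positive absolute constant, to be fixed in Lemma~\ref{lem:mean}. We say that the capacities are \emph{small} if $C\le\gamma/\eps^2$, and \emph{large} otherwise.

\subsection{Small Capacities}
\begin{theorem}\label{thm:small}
Suppose that the capacities are small, and let $N$ be the final number of non-full bins. With high probability, $N\ge 16n/k$ and $N=\Omega(fm)$.
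\end{theorem}

Here $C\le k=n^{o(1)}$. Put $L=\log(1/(\eps\sqrt C))\ge\frac12\log(1/\gamma)\ge1$. We turn bin $m$ into a sink and keep all hash values. Let $S_j$ be the number of balls that the sink receives at level $j$, and let $S=\sum_jS_j$ and $t=\E S$. The two systems agree until bin $m$ holds $C$ balls, so its load in the given system is $\min\{S,C\}$.

We need two lemmas. The first compares the sink with an ordinary bin.

\begin{lemma}\label{lem:exchange}
In the system with the sink, let a bin $b\ne m$ receive $T_{b,j}$ balls at level $j$ and end with $r_b$ free slots. Then
\[
\E\bigl[(S_j-T_{b,j})\,r_b\bigr]=\E\bigl[S_j(T_{b,j}+1)\one_{r_b>0}\bigr].
\]
\end{lemma}
\begin{proof}
Only outcomes in which $b$ never gets full contribute to either side. We may therefore make $b$ a sink as well, and define $r_b=(C-\sum_iT_{b,i})^+$. Write $T=T_{b,j}$, and fix everything except the cyclic order of the items on level $j$, which is uniformly random.

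If $S_j\ge1$, cut out the $1$-block ending just before bin $m$, and paste it just before $b$. By Lemma~\ref{lem:block}, the block contains no sink. No flow leaves a sink, so the operation changes $(S_j,T)$ to $(S_j-1,T+1)$ and leaves all other loads at this level unchanged. Later levels are unaffected, as the sinks never get full. Hence $r_b$ becomes $(r_b-1)^+$.

The operation is a bijection from the orders with $S_j\ge1$ to the orders with $T\ge1$, its inverse being the same operation from $b$ to $m$. Therefore
\[
\E\bigl[T(S_j+1)\,r_b\bigr]=\E\bigl[(T+1)S_j\,(r_b-1)^+\bigr].
\]
Subtracting both sides from $\E[(T+1)S_j\,r_b]$ gives the lemma.
\end{proof}

The second lemma says that a bin can have as few as $\eps n/m$ free slots on average only if it is offered considerably more than $C$ balls.

\begin{lemma}\label{lem:mean}
If $\gamma$ is small enough, then $t\ge C+\frac12\sqrt{CL}$.
\end{lemma}
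\begin{proof}
Let $\varphi(\lambda)=\E(C-\Po(\lambda))^+$, where $\Po(\lambda)$ is Poisson with mean $\lambda$. As $\varphi'(\lambda)=-\Pr[\Po(\lambda)<C]$, the function $\varphi$ is decreasing and convex. We bound it from above at $t+o(1)$ and from below at $C+\sqrt{CL/2}$.

Take an infinite sequence of random balls. As priorities within a level do not affect the loads, we may draw them independently at random. Let $S(i)$ be the load of the sink when the first $i$ balls are present. Given the bins and these balls, let $p_i$ be the probability that one further ball would itself be placed in the sink. Balls placed in the sink have no influence on other balls. Choosing which $s$ balls they are, we get
\[
\Pr[S(i)=s]=\binom is\,\E\bigl[\one_{S(i-s)=0}\;p_{i-s}^{\,s}\bigr].
\]
Now let $n'$ be an independent Poisson variable of mean $\nu=(1-\eps)n$, and put $S'=S(n')$ and $\Lambda=\nu p_{n'}$. Since $\Pr[n'=i]\binom is=\Pr[n'=i-s]\,\nu^s/s!$, we obtain
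\[
\Pr[S'=s]=\E\Bigl[W\cdot e^{-\Lambda}\frac{\Lambda^s}{s!}\Bigr],\qquad\text{where } W=\one_{S'=0}\,e^{\Lambda}.
\]
Summing over $s$ shows that $\E W=1$. Thus $S'$ is a mixture of Poisson variables, and Jensen's inequality gives $\varphi(\E S')\le\E(C-S')^+$.

By a Chernoff bound, $\delta=\E(n'-n)^+$ is $o(1)$. By Lemma~\ref{lem:token}, $S(i+1)-S(i)\in\{0,1\}$, so $\E S'\le t+\delta$. For $i\le n$, symmetry between the bins of the given system yields $\E(C-S(i))^+=C-i/m$. Consequently,
\begin{equation}\label{eq:upper}
\varphi(t+\delta)\le\E(C-S')^+\le C-\frac{\E\min\{n',n\}}m=\frac{2\eps n+\delta}m\le3\eps C.
\end{equation}

For the lower bound, let $\beta\ge0$, and let $s$ be an integer with $C-\sqrt C\le s\le C$. Stirling's formula gives $\Pr[\Po(C)=s]=\Omega(1/\sqrt C)$. Using $\log(1+y)\ge y-y^2/2$,
\[
\frac{\Pr[\Po(C+\beta)=s]}{\Pr[\Po(C)=s]}=e^{-\beta}\Bigl(1+\frac\beta C\Bigr)^s\ge e^{-\beta/\sqrt C-\beta^2/(2C)}\ge e^{-1/2-\beta^2/C}.
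\]
The values $C-s$ sum to at least $C/2$, so $\varphi(C+\beta)=\Omega(\sqrt C\,e^{-\beta^2/C})$. For $\beta=\sqrt{CL/2}$ this is $\Omega(e^{L/2}\eps C)$, which exceeds $3\eps C$ if $\gamma$ is small enough. Then \eqref{eq:upper} gives $t+\delta>C+\sqrt{CL/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By monotonicity, rehashing a ball changes $N$ by at most $1$. Rehashing a bin on all levels changes $N$ by at most $C$, as we see by comparing with the system in which that bin has capacity zero. Since $n+mC^2=n^{1+o(1)}$, McDiarmid's inequality gives $|N-\E N|\le n^{2/3}$ with high probability.

Next consider the system with the sink. The other bins have $\sum_{b\ne m}r_b=\eps n+S-C$ free slots in total, which is $(S-C)^+$ more than in the given system. By monotonicity, at most $N+(S-C)^+$ of them are non-full. Sum Lemma~\ref{lem:exchange} over all $j$ and all $b\ne m$. On the left we use $\sum_jT_{b,j}\le C$, and on the right we use $\sum_bT_{b,j}\le n^*=\max_i n_i$. This gives
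\[
\E\bigl[(S-C)(\eps n+S-C)\bigr]\le\E\bigl[S\bigl(n^*+N+(S-C)^+\bigr)\bigr].
\]
As $S(S-C)^+\le(S-C)^2+CS$, the squares cancel, leaving
\[
\eps n(t-C)\le\E\bigl[S(n^*+N+C)\bigr]\le t\,(\E N+3n/k).
\]
The last step uses \eqref{eq:nj}, the concentration of $N$, and $n^{2/3}+C=o(n/k)$.

Put $\theta=\min\{1,\sqrt{L/C}\}$, and note that $\theta\ge\eps$. Lemma~\ref{lem:mean} gives $(t-C)/t\ge\theta/4$. Since $k\ge128/\eps^2$, we conclude that, with high probability,
\[
N\ge\frac{\eps\theta n}4-\frac{4n}k\ge\frac{\eps\theta n}5\ge\frac{16n}k.
\]
Finally, $\eps\theta n\ge\frac m2\,\eps\min\{C,\sqrt{CL}\}=\Omega(fm)$. Indeed, $L\ge C/2$ in the first case of \eqref{eq:f}, and $L\le C$ in the second.
\end{proof}

\subsection{Large Capacities}
For large capacities, a level may offer a bin many balls, so we count the bins with many free slots. No comparison with a sink is needed here.

\begin{theorem}\label{thm:large}
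Suppose that the capacities are large, and let $G$ be the number of bins that end with at least $\eps n/(2m)$ free slots. Then $G\ge\eps m/4$ always, and $\E[(m/G)^2]=O(1)$.
\end{theorem}
\begin{proof}
Let $\Delta=\eps n/m$, and let $r_b$ be the final number of free slots of $b$. Of the $m\Delta$ free slots, at least half are in the $G$ bins counted. Hence $G\ge m\Delta/(2C)\ge\eps m/4$. Moreover, H\"older's inequality gives $(m\Delta/2)^3\le G^2\sum_br_b^3$. It thus suffices to prove that $\E r_b^3=O(\Delta^3)$.

Condition on numbers $n_j$ satisfying \eqref{eq:nj}. Let $D_j$ count the balls on level $j$ for which $b$ is the first bin clockwise, and let $D=\sum_jD_j$. All these balls try $b$, so $r_b\le(C-D)^+\le\Delta+(n/m-D)^+$. The arc leading to $b$ has a length with mean $1/m$ and second moment at most $2/m^2$. Therefore $\E D=n/m$, and
\[
V:=\sum_j\E D_j^2\le\sum_j\Bigl(\frac{n_j}m+\frac{2n_j^2}{m^2}\Bigr)\le\frac nm+\frac{4n^2}{km^2}=O(\Delta^2),
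\]
where we used $n/m\ge\gamma/(2\eps^2)$. The $D_j$ are independent and non-negative, so $e^{-y}\le1-y+y^2/2$ gives $\E e^{\lambda(\E D-D)}\le e^{\lambda^2V/2}$ for $\lambda\ge0$ (cf.~\cite{Mau03}). Hence $\Pr[n/m-D\ge z]\le e^{-z^2/(2V)}$ for $z\ge0$, and $\E r_b^3=O(\Delta^3)$ follows.
\end{proof}

\section{The Cost of an Insertion}\label{sec:insertion}
In this section we bound the number of visits made by a token. By Lemma~\ref{lem:token}, the following theorem proves Theorem~\ref{thm:main}(i) for insertions. It is stated so that it also covers the other operations.

\begin{theorem}\label{thm:token}
Let the light system be the given system, possibly with one ball removed or with one further bin of capacity at most $C$. Let the token start in a fixed non-full bin, or at an independent uniformly random location. In expectation, it makes $O(1/f)$ visits, of which $O(1+\log(1/f))$ are costly.
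\end{theorem}

From now on we work in the light system, which has at most $2m$ bins. Let $a_j$ be its number of non-full bins before level $j$. The \emph{history} before level $j$ consists of the level of every ball, the starting level or bin of the token, and all hash values on earlier levels.

\subsection{Restarting a Walk}
Suppose that the token is in a bin $u$ with $r$ free slots before level $j$. If the token starts on level $j$, we regard its starting point as a bin $u$ with $r=0$. In either case, the token walks exactly when the flow into $u$ is at least $r$. We call the $r$-block ending just before $u$ the \emph{block of the walk}.

\begin{lemma}\label{lem:restart}
Condition on the history before level $j$, on a walk taking place at level $j$, and on the sequence of items in its block. Delete the block and $u$ from the cycle. The deleted bins are full after level $j$, and the deletion changes neither the loads of the other bins nor the bins visited. Moreover, the remaining items and the starting point of the walk may be taken to be independent uniform points on the cycle.
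\end{lemma}
\begin{proof}
By Lemma~\ref{lem:block}, the block followed by $u$ contains only full bins and leaves the flow unchanged. The walk stops before returning to the block, since some bin stays non-full. This proves the deterministic claims.

Read backwards from $u$, the other items appear in uniformly random order. There is a walk exactly when their total weight reaches $r$, and the block is what has been read when this first happens. The unread items are thus still in uniformly random order. Independent uniform points, read from an independent uniform starting point, produce the same distribution.
\end{proof}

\subsection{The Length and the Number of Walks}
\begin{lemma}\label{lem:length}
Let $\alpha\ge1$. Suppose that $g\ge1$ bins have at least $\alpha$ free slots before level $j$, and that $\alpha g\ge8n_j$. Given the history and that there is a walk at level $j$, this walk makes $O(m/g)$ visits and $O(a_j/g)$ costly visits in expectation.
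\end{lemma}
\begin{proof}
Call these $g$ bins \emph{good}. At most $n_j/\alpha\le g/8$ of them get full, so at least $7g/8$ remain after we apply Lemma~\ref{lem:restart}. Let the walk start at $0$ and have length $\ell$.

Suppose that $\ell>i/g$ for an integer $i\ge1$. Let $-y$ be the position of the last bin before $0$ that is non-full after level $j$. All bins in $(-y,i/g]$ are full, and no ball enters this arc from behind. Put $h=\lfloor gy\rfloor$ and $s=h+i<g$. Then the arc $(-(h+1)/g,\,i/g]$ contains at least $\alpha$ balls for each good bin in $(-h/g,\,i/g]$. So either the first arc contains at least $\alpha s/2$ balls, or the second contains at most $s/2$ good bins.

For fixed $h$, these two counts are binomial. The first has mean at most $\alpha(s+1)/8\le\alpha s/4$, and the second has mean at least $7s/8$. By Chernoff bounds and a union bound over $h$,
\[
\Pr[\ell>i/g]\le\sum_{h\ge0}2e^{-\Omega(h+i)}=O(e^{-\Omega(i)}).
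\]

Now fix a set of $q\ge g$ bins, and let $Z_i$ of them lie in $(i/g,(i+1)/g]$. Then $\E Z_i^2\le2(q/g)^2$. By Cauchy--Schwarz, the expected number of visits to the set is at most
\[
\sum_{i=0}^{g-1}\E\bigl[Z_i\one_{\ell>i/g}\bigr]\le\frac{\sqrt2\,q}g\sum_{i\ge0}\sqrt{\Pr[\ell>i/g]}=O(q/g).
\]
Apply this to the set of all bins, and to the $a_j$ bins that were non-full before level $j$.
\end{proof}

\begin{lemma}\label{lem:number}
Let $0<y<x$. Given the history before a level $j_0$, the expected number of walks at levels $j\ge j_0$ with $y<a_j\le x$ is $O(1+\log(x/y))$.
\end{lemma}
\begin{proof}
It suffices to treat $y=7x/8$. Call the levels in question \emph{relevant}. They are consecutive, because $a_j$ is non-increasing. Let $B$ be the set of bins that get full at a relevant level other than the last one. Then $|B|<x/8$.

Consider a walk at a relevant level $j$, and apply Lemma~\ref{lem:restart}. Let $A$ be the set of remaining bins that were non-full before level $j$, and let $v$ be the first of them after the starting point. Suppose that two more walks take place at relevant levels. Then $|A|\ge a_{j+1}>y$. Also $v\in B$, for either $v$ gets full at level $j$, or it holds the token until it gets full at the level of the next walk.

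So assume that $|A|>y$. The bins of $A$ cut the cycle into arcs. If $\ell_b$ is the length of the arc ending at $b$, then $\E\sum_{b\in A}\ell_b^2=2/(|A|+1)<2/y$. The set $B$ is determined by the loads, so the starting point is independent of $B$ and of the arcs. By Cauchy--Schwarz,
\[
\Pr[v\in B]=\E\sum_{b\in A\cap B}\ell_b\le\sqrt{\frac x8\cdot\frac2y}=\sqrt{\frac27}<\frac23.
\]
Thus each relevant walk is followed by two more with conditional probability at most $2/3$. The expected number of relevant walks is therefore at most $6$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:token}}
\begin{proof}
Suppose first that the capacities are small. By monotonicity, $a_j\ge N$ for all $j$. By Theorem~\ref{thm:small} and \eqref{eq:nj}, we may therefore ignore all levels except those with $a_j\ge8n_j$ and $a_j=\Omega(fm)$. These conditions are determined by the history. At such a level, Lemma~\ref{lem:length} with $\alpha=1$ shows that a walk makes $O(m/a_j)$ visits and $O(1)$ costly visits in expectation.

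Put level $j$ in group $i$ if $2^{-i}m<a_j\le2^{1-i}m$. Only the groups $0\le i\le\log_2(1/f)+O(1)$ occur, and by Lemma~\ref{lem:number}, each has $O(1)$ walks in expectation. The expected number of visits is thus $\sum_iO(2^i)=O(1/f)$, and the expected number of costly visits is $\sum_iO(1)=O(1+\log(1/f))$.

Now suppose that the capacities are large. Let $\alpha=\lceil\eps n/(2m)\rceil$, and let $g_j$ be the number of bins with at least $\alpha$ free slots before level $j$. By monotonicity and Theorem~\ref{thm:large}, $g_j\ge G\ge\eps m/4$. Hence $\alpha g_j\ge\eps^2n/8\ge8n_j$ under \eqref{eq:nj}, and Lemma~\ref{lem:length} shows that a walk at level $j$ makes $O(m/g_j)$ visits in expectation.

This time, put level $j$ in group $i\ge0$ if $2^{-i}m<g_j\le2^{1-i}m$. By Theorem~\ref{thm:large} and Markov's inequality, group $i$ is non-empty with probability $O(4^{-i})$. Its levels satisfy $2^{-i}m<a_j\le2m$. Given the history before its first level, it therefore has $O(i+1)$ walks in expectation, by Lemma~\ref{lem:number}. The expected number of visits is
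\[
\sum_{i\ge0}O\bigl(4^{-i}\cdot(i+1)\cdot2^i\bigr)=O(1),
\]
which proves both bounds, since $f\le1$.
\end{proof}

\section{Deletions of Balls and Updates of Bins}\label{sec:updates}
We now finish parts (i) and (ii) of Theorem~\ref{thm:main}.

\paragraph{Deleting a ball.}
By history independence, a deletion passes between the same two placements as the corresponding insertion. The same bounds apply, and this completes (i).

\paragraph{Inserting or deleting a bin.}
The two states are the given system and the given system with one further bin. We pass from the second to the first by lowering the capacity of that bin from $C$ to $0$, one unit at a time. Each step is described by a token starting in that bin. By Lemma~\ref{lem:token} and Theorem~\ref{thm:token}, each step moves $O(1+\log(1/f))$ balls in expectation. A ball placed differently in the two states must move in one of the $C$ steps, which proves (ii).

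\section{The Cost of a Search}\label{sec:search}
It remains to prove part (iii). Let the light system consist of all balls other than the one we search for, whether or not that ball is present. Start a token at its hash location. The first walk ends in a bin that is not filled with balls of higher priority, so the search goes no further than this walk.

For large capacities, Theorem~\ref{thm:token} gives the bound $O(1/f)=O(1)$. For small capacities, we may again ignore levels that violate \eqref{eq:nj} or $a_j\ge8n_j$. At the other levels, $q_j:=n_j/(n_j+a_j)$ is at least $n/(4ka_j)$. The search takes place at each level with probability $1/k$, so by Lemma~\ref{lem:length} its expected cost is
\begin{equation}\label{eq:search}
O\Bigl(\frac mn\,\E\sum_jq_j\Bigr)+o(1)=O\Bigl(\frac1C\,\E\sum_jq_j\Bigr)+o(1).
\end{equation}

To bound the sum, let $\Phi_j=\sum_b(2^{r_b}-1)$, where $r_b$ is the number of free slots of $b$ before level $j$. Among the balls and non-full bins on level $j$, the item preceding a given non-full bin is a ball with probability at least $q_j$. In that case the bin receives a ball, and its term in $\Phi_j$ is at least halved. Given the history, we thus have $\E\Phi_{j+1}\le(1-q_j/2)\Phi_j\le e^{-q_j/2}\Phi_j$. It follows that
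\[
\E\Bigl[\Phi_{k+1}\exp\Bigl(\tfrac12\sum_jq_j\Bigr)\Bigr]\le\Phi_1\le m2^C.
\]
At least $\eps n$ slots remain free, so $\Phi_{k+1}\ge\eps n\ge\eps m/2$. By Jensen's inequality,
\[
\E\sum_jq_j\le2\log(2^{C+1}/\eps)=O(C+\log(1/\eps)).
\]
Substituting this in \eqref{eq:search} gives $O(1+\log(1/\eps)/C)$ and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
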